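\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\ }
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Typical shortest paths in stationary tessellations:\\ the optimal integrability condition and the STIT limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Network components are scattered as a Cox process on the edges of a planar random tessellation, and $C^*$ is the length of the shortest path from a typical edge point to the nearest component. Voss, Gloaguen and Schmidt proved that $C^*$ has a Weibull limit, involving a constant $\xi\ge1$, as the density parameter $\kappa$ tends to infinity. They assumed that the tessellation is isotropic and mixing and that the perimeter of its typical cell has a finite second moment. We obtain a limit law for every stationary tessellation satisfying the moment condition alone. We show that this condition is optimal: under any weaker moment condition, $C^*$ can fail to converge even for isotropic and mixing tessellations. For the isotropic STIT tessellation we prove that $\xi=1$, and that the Wasserstein distance from $C^*$ to its limit has the exact order $(\log\kappa)^{-3/2}$.

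\medskip\noindent{\it AMS subject classification}: 60D05, 60G55, 60K35, 60F99, 90B15
\end{abstract}

\section{Introduction}

We study a model for access networks in which the streets are the edges of a stationary random tessellation $T$. Low-level components (LLC) and high-level components (HLC) are placed at random on the streets. Each LLC is wired along the streets to the HLC nearest to it in the Euclidean sense. The length $C^*$ of a typical connection determines the cost of the network, and its distribution is rarely available in closed form.

Voss, Gloaguen and Schmidt \cite[Theorem 3.2]{VGS} found the limit of $C^*$ when the streets become dense while the planar intensity $\lambda$ of the HLC stays fixed. Suppose that $T$ is isotropic and mixing, and that its typical cell $\Xi^*$ satisfies
\begin{equation}\label{mom}
\E\,\nu_1^2(\partial\Xi^*)<\infty .
\end{equation}
Then $C^*$ converges in distribution to $\xi Z$, where $\Pb(Z>t)=e^{-\lambda\pi t^2}$ and $\xi\ge1$ is a constant. They showed that $\xi=1$ for Poisson line tessellations (PLT) and for iterated tessellations with a PLT as initial tessellation. Their theorem also covers STIT tessellations, but leaves $\xi$ undetermined there and gives no rate of convergence.

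Later work treated other graphs and other connection rules \cite{NHGS}, and proved a shape theorem for isotropic graphs under further regularity conditions \cite{HNGS}. Moderate deviation bounds were obtained in \cite{HNS}; they imply that $\xi>1$ for Poisson--Voronoi and Poisson--Delaunay tessellations. Shape theorems without isotropy are known for stationary first-passage percolation on the lattice \cite{Boi}, and for networks on Poisson points whose route lengths satisfy an $L^2$ bound \cite{Ald}. In a PLT, the mean excess of the shortest path over the Euclidean distance $r$ has order $\log r$, see \cite{AK,Ken}. We are not aware of earlier results on the necessity of (\ref{mom}) or on the value of $\xi$ for STIT tessellations.

The present paper improves the theorem of \cite{VGS} in three ways. Theorem~\ref{t1} removes isotropy and mixing, and does not even require ergodicity. Theorem~\ref{t2} shows that the remaining assumption (\ref{mom}) cannot be replaced by a weaker moment condition. Theorem~\ref{t3} determines $\xi$ and the exact rate of convergence for STIT tessellations. It rests on the fact that the mean excess at distance $r$ has order $r(\log r)^{-3/2}$ in this model.

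As in \cite{VGS}, the first result uses Poisson approximation and Kingman's subadditive ergodic theorem. The third uses the cell division dynamics of STIT tessellations and two multiscale arguments. The balance between gain and squared slope behind the exponent $3/2$ is the one behind the exponent $3/4$ of Leighton and Shor \cite{LS}. Our upper bound adapts the idea of refining a polygon scale by scale, used for Gaussian environments in \cite{DW,OPW}. Our lower bound uses a square function estimate of the kind introduced by Jones \cite{Jon}.

Section~\ref{s2} describes the model and Section~\ref{s3} states the results. Theorem~\ref{t1} is proved in Section~\ref{s4}. Section~\ref{s5} treats examples and contains the proofs of Theorems~\ref{t2} and \ref{t3}, with the main estimate for STIT tessellations postponed to the Appendix. Section~\ref{s6} concludes.

\section{The stochastic network model}\label{s2}

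We write $\nu_1$ for length, $\nu_2$ for area, $B(y,r)$ for a closed disc, and $Q=[0,1)^2$. The notation $a\lesssim b$ means that $a\le Cb$ for a constant $C$, and $a\asymp b$ means that $a\lesssim b\lesssim a$. In bounds for $L^p$ norms the constant may depend on $p$.

\subsection{Random tessellations}

Let $T$ be a stationary, locally finite tessellation of $\R^2$ into compact convex polygons, with finite cell intensity $\lambda_T$ and edge set $T^{(1)}$; see \cite{SW}. The perimeter of a cell is $U(\Xi)=\nu_1(\partial\Xi)$. For $y,y'\in T^{(1)}$, let $c(y,y')$ be the length of a shortest path from $y$ to $y'$ in $T^{(1)}$. Put
\[
M(B)=\nu_1(T^{(1)}\cap B),\qquad S(B)=\sum_{\Xi\in T:\ \Xi\cap B\ne\emptyset}U(\Xi).
\]
If $B$ is convex, the boundaries of the cells meeting $B$ form a connected set. Any two points of this set therefore have $c$-distance at most $S(B)$.

We normalize $T$ so that $\E M(Q)=1$. Let $\mathcal I$ be the $\sigma$-algebra of almost surely translation invariant events, and let $\Theta=\E(M(Q)\mid\mathcal I)$. Then $\Theta>0$ a.s. By the mean ergodic theorem \cite[Section 12.2]{DVJ},
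\begin{equation}\label{erg}
\gamma^{-2}M(\gamma B)\to\Theta\,\nu_2(B)\quad\text{in $L^1$ as }\gamma\to\infty
\end{equation}
for all bounded convex $B$.

\subsection{Cox processes and the typical shortest path length}

In \cite{VGS} the streets are $T^{(1)}/\gamma$, the HLC have linear intensity $\lambda_\ell=\lambda/\gamma$, and $\kappa=\gamma/\lambda_\ell=\gamma^2/\lambda$. We dilate this picture by $\gamma$. The typical LLC is located at a typical edge point $x$, which we realize through
\[
\E^*f(T,x)=\E\int_{T^{(1)}\cap Q}f(T,x)\,\nu_1(dx).
\]
The law of $T-x$ does not change if $Q$ is replaced by another square and the integral is divided by its area. Given $(T,x)$, the HLC form a Poisson process $\{X_n\}$ on $T^{(1)}$ with linear intensity $\lambda/\gamma^2$. Let $X_0$ be the HLC closest to $x$ in the Euclidean sense. The typical shortest path length of \cite{VGS} and its Euclidean counterpart are
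\[
C^*=c(x,X_0)/\gamma,\qquad D^*=|X_0-x|/\gamma .
\]

\subsection{STIT tessellations}\label{sstit}

Let $\Lambda$ be the motion invariant measure on lines with $\int\nu_1(H\cap B)\Lambda(dH)=\nu_2(B)$. The lines meeting a convex body $K$ have measure $U(K)/\pi$. Let $(Y_t)_{t\ge0}$ be the edge sets of the STIT process driven by $\Lambda$, with natural filtration $(\F_t)$. We use the following facts from \cite{NW,ST}.
\begin{enumerate}
\item[(S1)] In a bounded convex window, $(Y_t)$ is a Markov jump process in which each cell $K$ is split by a line $H$ meeting it at rate $\Lambda(dH)$. The chords $K\cap H$ created in this way are the \emph{maximal segments}.
\item[(S2)] $Y_t$ is stationary and isotropic and has the law of $Y_1/t$. Given $\F_s$, one obtains $Y_1$ by inserting independent copies of $Y_{1-s}$ into the cells of $Y_s$.
\item[(S3)] The intersection of $Y_t$ with a fixed line is a Poisson process of intensity $2t/\pi$.
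\item[(S4)] The cell intensity and the typical cell of $Y_t$ are those of a PLT with intensity measure $t\Lambda$. In particular, $U(\Xi^*)$ has all moments, and the mean number of cells meeting $B(o,r)$ is $\lesssim(1+tr)^2$.
\end{enumerate}
The normalized isotropic STIT tessellation is given by $T^{(1)}=Y_1$.

\section{Limit theorems for the typical shortest path length}\label{s3}

Throughout, $\lambda$ is fixed and $\gamma\to\infty$, or equivalently $\kappa\to\infty$. We write $e_\varphi=(\cos\varphi,\sin\varphi)$, while $e_1,e_2$ denote the coordinate vectors.

\subsection{Limit distribution for arbitrary stationary tessellations}

\begin{thm}\label{t1}
Let $T$ be a stationary tessellation satisfying {\rm(\ref{mom})}. There is an $\mathcal I$-measurable random norm $\mu\ge|\cdot|$ on $\R^2$ such that, for all $t\ge0$,
\begin{equation}\label{lim}
\lim_{\kappa\to\infty}\Pb^*(C^*>t)=\E\Bigl[\frac{\Theta}{2\pi}\int_0^{2\pi}\exp\Bigl(-\frac{\lambda\pi\Theta t^2}{\mu(e_\varphi)^2}\Bigr)d\varphi\Bigr].
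\end{equation}
More generally, the marked point process $\{((X_n-x)/\gamma,\ c(x,X_n)/\gamma)\}$ converges in distribution to $\{(Z_n,\mu(Z_n))\}$. Here $(\Theta,\mu)$ is distributed according to $\Theta\,d\Pb$ and, given this pair, $\{Z_n\}$ is a Poisson process of intensity $\lambda\Theta$.

If $T$ is ergodic, then $\Theta=1$ and $\mu$ is deterministic. If $T$ is also isotropic, then $\mu=\xi|\cdot|$ and $C^*$ converges in distribution to $\xi Z$.
\end{thm}

\subsection{Optimality of the integrability condition}

\begin{thm}\label{t2}
Let $\phi:[0,\infty)\to[0,\infty)$ be nondecreasing with $\phi(t)=o(t^2)$ as $t\to\infty$. There is a stationary, isotropic and mixing tessellation with
\[
\E\,\phi(U(\Xi^*))<\infty\qquad\text{and}\qquad\sup_{t>0}\,t^2\,\Pb(U(\Xi^*)>t)<\infty
\]
for which $C^*$ does not converge in distribution as $\kappa\to\infty$.
\end{thm}

In particular, the extension to general connected segment processes suggested in \cite[Section 5.4]{VGS} needs an integrability assumption.

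\subsection{Exact rate of convergence for STIT tessellations}

Let $d_W(V,V')=\int|\Pb(V>t)-\Pb(V'>t)|\,dt$ denote the Wasserstein distance between the laws of $V$ and $V'$.

\begin{thm}\label{t3}
Let $T$ be the isotropic STIT tessellation. Then $\xi=1$. Moreover, there are absolute constants $c_1,c_2>0$ such that, for all sufficiently large $\kappa$,
\[
\frac{c_1}{\sqrt\lambda\,(\log\kappa)^{3/2}}\ \le\ \E^*C^*-\E Z\ \le\ d_W(C^*,Z)\ \le\ \frac{c_2}{\sqrt\lambda\,(\log\kappa)^{3/2}} .
\]
\end{thm}

Thus STIT tessellations have the same limit as the PLT although they contain no infinite line, but they approach it more slowly than any power of $\kappa$.

\section{Proof of Theorem \ref{t1}}\label{s4}

We first show that the HLC are asymptotically Poisson. We then construct $\mu$ from distances between deterministic locations, and finally pass to distances between $x$ and the HLC.

\subsection{Euclidean positions of the HLC}

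\begin{lem}\label{lpoi}
For any stationary $T$, the process $\{(X_n-x)/\gamma\}$ converges in distribution, jointly with any $\mathcal I$-measurable random element, to a mixed Poisson process of intensity $\lambda\Theta$. In particular, $D^*$ converges in distribution to $Z$ if $T$ is ergodic.
\end{lem}
\begin{proof}
The law of $T$ under $\Pb^*$ is $M(Q)\,d\Pb$, which agrees with $\Theta\,d\Pb$ on $\mathcal I$. Apply (\ref{erg}) to rectangles slightly smaller and slightly larger than a given rectangle $B$. This gives $\gamma^{-2}M(x+\gamma B)\to\Theta\nu_2(B)$ in $\Pb^*$-probability. Hence the conditional Laplace functional of $\{(X_n-x)/\gamma\}$ given $(T,x)$ converges in probability to that of a Poisson process of intensity $\lambda\Theta$.
\end{proof}

\subsection{The asymptotic norm}

A fixed point $y\in\R^2$ lies a.s.\ in the interior of a cell $\Xi_y$. Let $p(y)$ be the lexicographically smallest vertex of $\Xi_y$, and put $\hat c(y,y')=c(p(y),p(y'))$. This is a stationary pseudometric.

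\begin{lem}\label{lnorm}
Under {\rm(\ref{mom})} there is an $\mathcal I$-measurable norm $\mu\ge|\cdot|$ with
\[
\E|\hat c(o,z)-\mu(z)|=o(|z|)\qquad\text{as }|z|\to\infty .
\]
\end{lem}
\begin{proof}
If $[y,y']$ meets no edge, then $\hat c(y,y')=0$. Otherwise the cell boundaries meeting $[y,y']$ form a connected set that contains $p(y)$ and $p(y')$. Since $\nu_2(\partial\Xi\oplus[o,v])\le|v|\,U(\Xi)$, Campbell's theorem gives
\begin{equation}\label{lip}
\E\hat c(y,y')\le\E\sum_{\Xi:\ \partial\Xi\cap[y,y']\ne\emptyset}U(\Xi)\le A|y-y'|,\qquad A=\lambda_T\,\E U^2(\Xi^*).
\end{equation}
For fixed $z$, the family $\hat c(iz,jz)$, $0\le i<j$, is stationary, subadditive, nonnegative and integrable. By Kingman's theorem \cite{Kin} and (\ref{lip}), $\hat c(o,tz)/t$ converges in $L^1$ as $t\to\infty$. Call the limit $\mu(z)$. By (\ref{lip}),
\[
\E|\hat c(y,y+tz)-\hat c(o,tz)|\le2A|y| ,
\]
so $\mu(z)$ is a.s.\ invariant under every translation, and not only under those parallel to $z$. Stationarity then shows that $\hat c(ty,ty+tz)/t\to\mu(z)$ in $L^1$ for every $y$.

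It follows that a.s.\ $\mu$ is symmetric, subadditive and positively homogeneous on $\mathbb Q^2$, so it extends continuously to a seminorm on $\R^2$. We have $\mu\ge|\cdot|$ because $\hat c(o,z)\ge|z|-U(\Xi_o)-U(\Xi_z)$ and the law of $U(\Xi_z)$ does not depend on $z$. Also $\E\mu(z)\le A|z|$. For $u\in\R^2$ and $u'\in\mathbb Q^2$ we therefore have
\[
\E|\hat c(o,tu)/t-\mu(u)|\le2A|u-u'|+\E|\hat c(o,tu')/t-\mu(u')| .
\]
Approximating the unit circle by finitely many rational points completes the proof.
\end{proof}

Choosing other vertices changes $\hat c(o,z)$ by at most $U(\Xi_o)+U(\Xi_z)$, and so does not affect $\mu$. Hence the law of $\mu$ is rotation invariant if $T$ is isotropic.

\subsection{Shortest path length versus the norm}

\begin{lem}\label{ltrans}
Under {\rm(\ref{mom})}, for all $\varepsilon,r>0$,
\[
\Pb^*\bigl(|c(x,X_n)-\mu(X_n-x)|>\varepsilon\gamma\ \text{ for some }X_n\in B(x,r\gamma)\bigr)\to0 .
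\]
\end{lem}
\begin{proof}
For $z\in\Z^2$ and edge points $x\in Q$, $y\in Q+z$, we have
\[
|c(x,y)-\mu(y-x)|\le\Delta_z:=|\hat c(o,z)-\mu(z)|+S(Q)+S(Q+z)+\mu(e_1)+\mu(e_2).
\]
By Lemma~\ref{lnorm} and stationarity, $\Pb(\Delta_z>\varepsilon\gamma)\to0$ uniformly in $|z|\le r\gamma+2$. The variables $M(Q+z)$ are integrable and identically distributed, hence uniformly integrable. Therefore
\[
N_\gamma:=\gamma^{-2}\sum_{|z|\le r\gamma+2}M(Q+z)\,\ind\{\Delta_z>\varepsilon\gamma\}\to0\quad\text{in }L^1 .
\]
The probability in the lemma is at most $\E[M(Q)\min\{1,\lambda N_\gamma\}]$, which tends to zero by dominated convergence.
\end{proof}

Lemmas~\ref{lpoi} and \ref{ltrans} give the convergence of the marked point process. The mark of the point closest to the origin is an a.s.\ continuous functional of the limit. Given $(\Theta,\mu)$, this point has a uniform direction, and its modulus is independent of the direction and has tail $e^{-\lambda\pi\Theta t^2}$. This yields (\ref{lim}) and proves Theorem~\ref{t1}. \qed

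\section{Examples}\label{s5}

\subsection{Tessellations containing Poisson lines}

The following variant of \cite[Corollary 5.4]{VGS} will be needed for Theorem~\ref{t2}.

\begin{lem}\label{llines}
Assume {\rm(\ref{mom})}, and suppose that $T^{(1)}$ contains a stationary Poisson line process with at least two directions. Then $\mu(u)=1$ for every unit vector $u$ in the support of its directional distribution.
\end{lem}
\begin{proof}
Let $v$ be a second direction in the support, and let $\eta>0$ be small. Among the lines with direction within $\eta$ of $u$, let $H$ be the closest to $o$. Among those with direction within $\eta$ of $v$, let $H'$ be the closest to $tu$. By stationarity, the distances from $o$ to $H$ and from $tu$ to $H'$ are tight as $t\to\infty$. So are the path lengths from $p(o)$ and $p(tu)$ to the two foot points. The route through $H\cap H'$ thus has length $t(1+O(\eta))$ up to a tight term. Let $t\to\infty$ and then $\eta\to0$.
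\end{proof}

For example, the Manhattan grid of horizontal and vertical Poisson lines has $\mu(z)=|z_1|+|z_2|$. Its limit law is (\ref{lim}) with $\Theta=1$ and $\mu(e_\varphi)^2=1+|\sin2\varphi|$.

\subsection{A tessellation without limit: proof of Theorem \ref{t2}}

We build a hierarchy of rivers, each of which can be crossed only along the banks of rivers of at least the same rank.

\step{Construction.}
Let $a_1=1$ and $0<a_{k+1}\le a_k/2$; these numbers will be chosen inductively. For each $k$, take an independent isotropic Poisson line process with length intensity $a_k$, and thicken each line to an open strip of width $1$, said to be of type $k$. Only finitely many strips meet a bounded set. Let $O_k$ be the union of the strips of type $k$, and let $\mathcal L_k$ be the union of their boundary lines. Define
\[
T^{(1)}=\bigcup_{k\ge1}\Bigl(\mathcal L_k\setminus\bigcup_{j>k}O_j\Bigr).
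\]
Let $y$ lie on none of the lines, and let $k$ be the largest type of a strip containing $y$, with $k=1$ if there is none. Consider the cell of the arrangement $\mathcal A_k=\bigcup_{j\ge k}\mathcal L_j$ that contains $y$. It avoids $O_j$ for $j>k$, and its interior lies in $O_k$ if $k>1$. Hence it is a cell of $T$, and $T$ is a tessellation with bounded convex cells.

The Poisson process of marked strips is mixing, since the mean number of strips meeting both a bounded set $B$ and $B+z$ tends to zero as $|z|\to\infty$. So $T$ is stationary, isotropic and mixing. The same holds for the tessellation $T_k$ built from the types $1,\dots,k$ only. In both tessellations, $M(Q)$ is bounded by a constant times the number of strips meeting $Q$. Thus their length intensities $\rho$ and $\rho_k$ are finite, and $\rho_k\to\rho>0$. We divide by these intensities in the definition of $\Pb^*$. A final dilation normalizes $T$ and affects none of the conclusions.

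\step{Moments.}
The number of cells of $a_k\mathcal A_k$ meeting the unit disc has a second moment bounded uniformly in $k$. Choosing one boundary line of each strip of type $k$ by a fair coin shows that $a_k\mathcal A_k$ contains an isotropic PLT of intensity $1$. Let $V$ be the largest perimeter of a cell of this PLT meeting the unit disc. It has all moments, and it bounds the perimeters of the cells of $a_k\mathcal A_k$ meeting the disc. For nondecreasing $\psi\ge0$, the Cauchy--Schwarz inequality now gives
\begin{equation}\label{psi}
\lambda_T\,\E\psi(U(\Xi^*))\lesssim\sum_{k\ge1}a_k^2\,\|\psi(V/a_k)\|_2 .
\end{equation}
Taking $\psi=1$ shows that $\lambda_T<\infty$. Taking $\psi=\ind_{(t,\infty)}$ bounds the sum by a constant times $\sum_ka_k^2\min\{1,(a_kt)^{-3}\}\lesssim t^{-2}$. By dominated convergence, $a^2\|\phi(V/a)\|_2\to0$ as $a\to0$. So the sum is finite for $\psi=\phi$ provided that each $a_k$ is small enough. For $T_k$ the analogue of (\ref{psi}) has only $k$ terms, so $T_k$ satisfies (\ref{mom}).

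\step{Scales with straight paths.}
The law of $C^*/D^*$ depends on $\gamma$ and $\lambda$ only through the linear intensity $\ell=\lambda/\gamma^2$. Suppose that $a_1,\dots,a_k$ have been chosen. Since $T_k$ contains an isotropic PLT, Lemmas~\ref{lpoi}, \ref{ltrans} and \ref{llines} provide $\ell_k\le1/k$ and $r_k<\infty$ such that, for $T_k$ and $\ell=\ell_k$,
\[
\Pb^*\bigl(C^*/D^*\le1+1/k,\ |X_0-x|\le r_k\bigr)\ge1-1/k .
\]
This event is determined by the configuration in $B(o,2r_k+2)$. In this disc $T$ and $T_k$ coincide outside an event of probability $\lesssim(1+r_k)a_{k+1}$, and the weights $M(Q)$ have bounded second moments. We can therefore choose $a_{k+1}$ so small that the displayed probability is at least $1-2/k$ for $T$, whatever the later choices are. Along the sequence $\ell_k$ we then have $C^*/D^*\to1$ in probability.

\step{Scales with detours.}
Now let $L=1/a_k$, $\ell=L^{-2}$ and $B'=B(3Le_1,L)$, with $k$ large. Let $F_k$ be the event that exactly one strip of type at least $k$ meets $B(o,10L)$, that it has type $k$, and that it separates $Q$ from $B'$. By scaling, $\liminf\Pb(F_k)>0$. On $F_k$ this strip contains no edge within $B(o,10L)$, so every path from $Q$ to $B'$ has length at least $9L$.

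Suppose in addition that $B(o,5L)$ contains exactly one HLC and that it lies in $B'$. Then this HLC is $X_0$, and $C^*/D^*\ge9L/(4L+2)\ge2$. By (\ref{erg}), the conditional probability of this additional event given $T$ converges in probability to $\rho\pi e^{-25\rho\pi}>0$. Finally, on $F_k$ the tessellation $T$ agrees in $Q$ with $T_{k-1}$, which is independent of $F_k$. Hence $\E[M(Q)\ind_{F_k}]=\rho_{k-1}\Pb(F_k)$, and $\liminf\Pb^*(C^*/D^*\ge2)>0$ along $\ell=a_k^2$.

\medskip
For the normalized tessellation, $D^*\to Z$ in distribution by Lemma~\ref{lpoi}. So $C^*\to Z$ along the first sequence. Along the second, $C^*\ge D^*$ and the last bound show that $\E^*(e^{-D^*}-e^{-C^*})$ stays away from zero. Hence $C^*$ does not converge. \qed

\subsection{STIT tessellations: proof of Theorem \ref{t3}}

Let $T^{(1)}=Y_1$, and define
\[
\bar c(y,y')=\max\{c(u,u'):u\in\partial\Xi_y,\ u'\in\partial\Xi_{y'}\},\qquad g(r)=\E\bar c(o,re_1)-r .
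\]
Note that $|y-y'|\le\bar c(y,y')\le S([y,y'])$. The following estimate is proved in Appendices~\ref{aup} and \ref{alow}.

\begin{lem}\label{lkey}
For large $r$ we have $g(r)\asymp r(\log r)^{-3/2}$.
\end{lem}

We also need some crude bounds, which do not depend on Lemma~\ref{lkey}.

\begin{lem}\label{lcrude}
Let $1\le p<\infty$ and $r\ge1$, and let $B$ be a convex subset of a disc of radius $r$. Then
\[
\|M(B)-\nu_2(B)\|_p\lesssim r^{3/2},\qquad\|S(B)\|_p\lesssim r^2,\qquad\|\bar c(o,z)\|_p\lesssim1+|z| .
\]
In particular, $0\le g(t)\lesssim1+t$ for all $t\ge0$.
\end{lem}
\begin{proof}
By Crofton's formula, $M(B)=\frac\pi2\int\#(Y_1\cap H\cap B)\,\Lambda(dH)$. By (S3), the integrand is Poisson with mean $\lesssim r$, so its centred $L^p$ norm is $\lesssim r^{1/2}$. The lines meeting $B$ have measure at most $2r$, and Minkowski's inequality gives the first bound.

Let $V$ be the largest perimeter of a cell meeting $Q$. By (S4) and Campbell's theorem, $V$ has all moments. Since $S(Q)\le2M(B(o,2+V))$,
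\[
\E S(Q)^p\lesssim\sum_{k\ge1}\Pb(V\ge k-1)^{1/2}\,\|M(B(o,2+k))\|_{2p}^p<\infty .
\]
The other two bounds follow by covering $B$ and $[o,z]$ with unit squares.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
The law of $\sqrt\lambda\,C^*$ depends only on $\kappa$, so we take $\lambda=1$ and $\kappa=\gamma^2$. Put $w(r)=\exp(-\gamma^{-2}M(B(o,r)))$, with $w(r)=1$ for $r\le0$. By Lemma~\ref{lcrude}, $\Pb(M(B(o,r))<r^2)$ decays faster than any power of $r$. Hence, for $r\ge0$,
\begin{equation}\label{w}
w(r)\le e^{-r^2/\gamma^2}+\ind\{M(B(o,r))<r^2\},\qquad\|w(r)\|_p\lesssim(1+r/\gamma)^{-10}.
\end{equation}

The conditional probability of $\{D^*>t\}$ given $(T,x)$ lies between $w(\gamma t+2)$ and $w(\gamma t-2)$. The norms $\|w(\gamma t\pm2)-e^{-\pi t^2}\|_2$ are $\lesssim\gamma^{-1/2}(1+t)^{3/2}$ by Lemma~\ref{lcrude}, and $\lesssim(1+t)^{-10}$ by (\ref{w}). Taking the geometric mean of the two bounds and using $\|M(Q)\|_2<\infty$, we get $d_W(D^*,Z)\lesssim\gamma^{-1/4}$. Since $C^*\ge D^*$, it remains to show that
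\begin{equation}\label{gap}
\E^*(C^*-D^*)\asymp(\log\gamma)^{-3/2}.
\end{equation}

Let $R=\gamma^{1/4}$ and $B_z=z+RQ$ for $z\in R\Z^2$. Choose $x$ in $B_o$ and apply the Mecke formula to the HLC. This gives $\E^*(C^*-D^*)=\gamma^{-3}R^{-2}\sum_zJ_z$, where
\[
J_z=\E\int_{Y_1\cap B_o}\int_{Y_1\cap B_z}\bigl(c(x,y)-|x-y|\bigr)\,e^{-\gamma^{-2}M(B(x,|x-y|))}\,\nu_1(dy)\,\nu_1(dx)\ \ge0 .
\]
In this integral, $c(x,y)-|x-y|$ differs from $G_z=\bar c(o,z)-|z|\ge0$ by at most $S(B_o)+S(B_z)+2R$. By Lemma~\ref{lcrude}, this error has $L^p$ norm $\lesssim R^2$, and
\[
\|R^{-4}M(B_o)M(B_z)-1\|_p\lesssim R^{-1/2}.
\]

For the upper bound, the exponential factor is at most $w(|z|-3R)$. We have $\E[w(|z|-3R)G_z]\lesssim(1+|z|/\gamma)^{-10}(g(|z|)+1)$: use $w\le1$ if $|z|\le\gamma$, and the first part of (\ref{w}) otherwise. H\"older's inequality and Lemma~\ref{lkey} now give
\begin{align*}
J_z&\lesssim R^4(1+|z|/\gamma)^{-10}\bigl(g(|z|)+R^{-1/2}(1+|z|)+R^2\bigr)\\
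&\lesssim R^4(1+|z|/\gamma)^{-9}\,\gamma(\log\gamma)^{-3/2}.
\end{align*}
Since $\sum_z(1+|z|/\gamma)^{-9}\lesssim\gamma^2/R^2$, the upper bound in (\ref{gap}) follows.

For the lower bound, keep only the terms with $\gamma\le|z|\le2\gamma$. Their number is $\asymp\gamma^2/R^2$. The exponential factor is then at least $w(3\gamma)$, and $\|w(3\gamma)-e^{-9\pi}\|_p\lesssim\gamma^{-1/2}$. Hence
\[
J_z\ge R^4\bigl(e^{-9\pi}g(|z|)-O(\gamma R^{-1/2}+R^2)\bigr),
\]
and Lemma~\ref{lkey} gives the lower bound in (\ref{gap}).
\end{proof}

\subsection{Some extensions}

Convexity of the cells was not used in Section~\ref{s4}, so Theorem~\ref{t1} holds for tessellations into arbitrary simple polygons. The convergence of the marked point process also covers other connection rules. For the $k$-th nearest HLC, the limit is the norm $\mu$ of the $k$-th nearest point of $\{Z_n\}$. For the HLC that is nearest along the edges, a rule studied in \cite{NHGS}, the limit has tail $\E[\Theta\exp(-\lambda\Theta\,\nu_2(\{\mu\le1\})\,t^2)]$. Indeed, since $c$ dominates the Euclidean distance, only the HLC in $B(x,t\gamma)$ matter for this event.

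\section{Conclusion and outlook}\label{s6}

Condition (\ref{mom}) alone guarantees a limit distribution for $C^*$, and no weaker moment condition on the perimeter does. Anisotropy and lack of ergodicity only turn the Weibull limit into a mixture of Weibull laws. For STIT tessellations, a value of $\xi$ obtained by matching the mean of $C^*$ at finite $\kappa$ exceeds the true value $1$ by an amount of order $(\log\kappa)^{-3/2}$. Simulations will therefore identify this constant only very slowly.

We have not shown that $(\log\kappa)^{3/2}(\E^*C^*-\E Z)$ converges. It would be interesting to prove this, and to find the corresponding rate for the edges of STIT tessellations in higher dimensions.

\appendix

\section{A square function estimate}

For $f:\R\to\R^2$ and a compact interval $J$, let $f_J$ be the affine function agreeing with $f$ at the endpoints of $J$. Put $\beta(J)=\max_J|f-f_J|$, and note that $\beta(I)\le2\beta(J)$ if $I\subset J$. The following estimate is classical in spirit, cf.\ \cite{Jon}; we include its short proof.

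\begin{lem}\label{lbeta}
Let $f$ be absolutely continuous, $m>0$, and $J_{j,i}=[(i-1)m2^j,(i+1)m2^j]$. Then, with an absolute constant,
\[
\sum_{j\ge0}\sum_{i\in\Z}\frac{\beta(J_{j,i})^2}{|J_{j,i}|}\lesssim\int|f'|^2 .
\]
\end{lem}
\begin{proof}
Let $\mathcal D$ consist of the intervals $\tau+m2^j[i,i+1]$, $i,j\in\Z$, and let $d(J)$ be the value of $|f-f_J|$ at the midpoint of $J$. Bessel's inequality for the Haar system gives $\sum_{J\in\mathcal D}4d(J)^2/|J|\le\int|f'|^2$. Successive bisection gives
\[
\beta(J)\le\sum_{k\ge0}\max\{d(J'):J'\in\mathcal D,\ J'\subset J,\ |J'|=2^{-k}|J|\}.
\]
By the Cauchy--Schwarz inequality, $\beta(J)^2/|J|\lesssim\sum_{J'\subset J}(|J'|/|J|)^{1/2}d(J')^2/|J'|$. Summing over $J$, we get $\sum_{J\in\mathcal D}\beta(J)^2/|J|\lesssim\int|f'|^2$.

Now let $\tau$ be uniform on $[0,m2^{j_0+2}]$. For $j\le j_0$, the interval $J_{j,i}$ lies with probability $1/2$ in a member of $\mathcal D$ of twice its length. Each such member contains at most three of the $J_{j,i}$. Take expectations and let $j_0\to\infty$.
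\end{proof}

\section{Proof of Lemma \ref{lkey}: upper bound}\label{aup}

We bend the segment $[o,ne_1]$ until a fixed fraction of it runs along early maximal segments. The remainder consists of shorter problems of the same kind, which leads to a recursion for $g$.

\step{Completing a polygon to a path.}
Let $s\le1/2$, and let $\Gamma$ be an $\F_s$-measurable polygonal path from $o$ to $ne_1$, of length $\sigma$. Consider its maximal subarcs disjoint from $Y_s$, and let $d_i$ be the Euclidean distance between the endpoints of the $i$-th one. We claim that
\begin{equation}\label{complete}
\E(\bar c(o,ne_1)\mid\F_s)\le\sigma+\sum_i\frac{g((1-s)d_i)}{1-s}.
\end{equation}

Let $K$ be a cell of $Y_s$, let $Y'$ be the copy of $Y_{1-s}$ inserted into it, and let $\Xi'_y$ be the cell of $Y'$ containing $y\in K$. The metric projection onto $K$ is $1$-Lipschitz and maps $Y'$ into $\partial K\cup(Y'\cap K)\subset Y_1$. Every $v\in\partial(\Xi'_y\cap K)$ is the projection of a point of $\partial\Xi'_y$. Indeed, either $v\in\partial\Xi'_y$, or $v\in\partial K$ and an outer normal ray of $K$ at $v$ meets $\partial\Xi'_y$. Projecting shortest paths of $Y'$, we obtain
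\[
c(v,v')\le\bar c_{Y'}(y,y')\qquad\text{for }v\in\partial(\Xi'_y\cap K),\ v'\in\partial(\Xi'_{y'}\cap K).
\]
Apply this to the endpoints $y,y'$ of each subarc. If $y\in\partial K$, we may take $v=y$. If $y$ is $o$ or $ne_1$, we may take any $v\in\partial\Xi_y$, since $\Xi'_y\cap K=\Xi_y$. By (S2), the conditional mean of $\bar c_{Y'}(y,y')$ is $d_i+g((1-s)d_i)/(1-s)$. Concatenating with the parts of $\Gamma$ in $Y_s$ proves (\ref{complete}).

\step{Frames.}
Fix $\delta\in(0,1/10)$, to be chosen at the end, and let $n$ be large in terms of $\delta$. Put $N=\log n$, $a=10^{-3}$, and
\[
b=\lceil\sqrt{3\delta N}\,\rceil,\qquad m=b^2,\qquad\theta=b^{-3/2},\qquad k_*=\lfloor\delta N/\log20\rfloor .
\]
Then $m/10\le k_*\le m$. Put $s_0=0$ and, for $1\le k\le k_*$,
\[
r_k=20^{-k}n,\qquad L_k=\frac{r_k}{3m},\qquad h_k=b\theta L_k=\frac{r_k}{3b^{5/2}},\qquad s_k=\frac a{L_k}.
\]
A \emph{frame} of level $k$ is an $(r_k/3)\times h_k$ rectangle with centre in $h_k\Z^2\cap B(o,3n)$, whose long side has a direction angle in $[0,\pi]$ that is a multiple of $h_k/r_k$. It is divided into $b$ rows of $m$ \emph{boxes}, each of size $L_k\times\theta L_k$.

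Let $E$ be the event that, for all $k$ and all frames of level $k$, each of the $b+1$ segments bounding the rows contains at most $m/4$ points of $Y_{s_k}$. By (S3), each of these counts is Poisson with mean at most $am$. It exceeds $m/4$ with probability at most $(4ea)^{m/4}\le e^{-m}\le n^{-3\delta}$. There are $\lesssim n^{2\delta}N^6$ such segments, so $\Pb(E)\ge2/3$ for large $n$.

\step{The gain in one frame.}
A maximal segment \emph{traverses} a box if it meets both short sides. Its angle with the axis of the frame is then at most $\theta$. For a frame $F$ of level $k$, let $G$ be the largest value of $\nu_1(\Sigma\cap F)$ over the maximal segments $\Sigma$ of $Y_{s_k}$ that traverse some box of $F$. Put $G=0$ if there is none. We claim that
\begin{equation}\label{gain}
\E(G\mid\F_{s_{k-1}})\ge\frac a{32}\,L_k\,\Pb(E\mid\F_{s_{k-1}}).
\end{equation}

Let $\tau$ be the first time at which a box of $F$ is traversed, and let $q=\Pb(\tau\le s_k\mid\F_{s_{k-1}})$. The left side of (\ref{gain}) is at least $L_kq$.

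On $E$, at least $b^3/2$ boxes of $F$ have long sides that are not met by $Y_{s_k}$. The first maximal segment to meet a box is a chord of a cell containing the box, so it meets two sides of the box. Hence, on $E\cap\{\tau>s_k\}$, these $b^3/2$ boxes each lie inside a cell up to time $s_k$. By (S1), a box inside a cell is traversed at a rate equal to the $\Lambda$-measure of the lines meeting both its short sides, namely
\[
\tfrac2\pi L_k\bigl(\sqrt{1+\theta^2}-1\bigr)\ge\theta^2L_k/4 .
\]
On $\{s_{k-1}<\tau\le s_k\}$, the variable $G$ is at least $L_k$ times the number of boxes traversed at time $\tau$. The compensation formula therefore bounds the left side of (\ref{gain}) from below by
\[
L_k\cdot\frac{s_k}2\cdot\frac{\theta^2L_k}4\cdot\frac{b^3}2\cdot\bigl(\Pb(E\mid\F_{s_{k-1}})-q\bigr)=\frac a{16}L_k\bigl(\Pb(E\mid\F_{s_{k-1}})-q\bigr).
\]
Combining the two lower bounds gives (\ref{gain}).

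\step{The polygon.}
We construct $\F_{s_k}$-measurable polygonal paths $\Gamma_k$ from $o$ to $ne_1$. Each consists of \emph{paved} segments, which lie in $Y_{s_k}$, and of straight \emph{free} legs. Let $\sigma_k$ be the total length and $\Pi_k$ the paved length. Start with the single free leg $\Gamma_0=[o,ne_1]$.

In step $k$, mark off on every free leg as many consecutive \emph{pieces} of length $r_k$ as possible. By a fixed rule, assign to each piece a frame $F$ of level $k$ whose centre is within $h_k$ of the midpoint of the piece and whose direction is within $h_k/r_k$ of that of the piece. If $G>0$ for this frame, let $[u,u']=\Sigma\cap F$ attain $G$. Replace the piece $[y,y']$ by the polygon $y,u,u',y'$, with $u,u'$ ordered by their projections onto the piece. The middle segment is paved, and the other two are free legs.

The points $u,u'$ are within $2h_k$ of the piece, and their projections are at least $r_k/4$ from its ends. The angle between $[u,u']$ and the piece is at most $2\theta$. So the replacement adds length at most
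\[
16h_k^2/r_k+2\theta^2G\le2b^{-5}r_k+2b^{-3}G .
\]
Consequently $\sigma_k\le n+2b^{-5}\sum_{i<k}\sigma_i+2b^{-3}\Pi_k$. Since $\Pi_k\le\sigma_k$ and $k\le b^2$, induction gives
\begin{equation}\label{len}
\sigma_k\le(1+7b^{-3})n\le2n .
\end{equation}
In particular, the paths stay in $B(o,2n)$, so the required frames exist.

Step $k$ increases the number of free legs by at most $2\sigma_{k-1}/r_k\le4\cdot20^k$. Hence $\Gamma_k$ has at most $5\cdot20^k$ free legs. The free length that is left outside the pieces in step $k$ is thus at most $5\cdot20^{k-1}r_k=n/4$, and there are at least $(3n/4-\Pi_{k-1})/r_k$ pieces. The pieces and their frames are $\F_{s_{k-1}}$-measurable, so (\ref{gain}) yields
\[
\E(\Pi_k-\Pi_{k-1})\ge\frac a{96m}\,\E\bigl[\ind_E\,(3n/4-\Pi_{k-1})\bigr]\ge\frac a{96m}\Bigl(\frac n2-\E\Pi_{k_*}\Bigr).
\]
Summing over $k$, and distinguishing whether or not $\E\Pi_{k_*}\ge n/4$, we obtain
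\begin{equation}\label{paved}
\E\Pi_{k_*}\ge c_0n,\qquad c_0=a/4000 .
\end{equation}
It is essential that $c_0$ does not depend on $\delta$.

\step{The recursion.}
Apply (\ref{complete}) to $\Gamma_{k_*}$ with $s=s_{k_*}\le mn^{\delta-1}$. By (\ref{len}) and (\ref{paved}), $\E\sum_id_i\le(1-c_0/2)n$ for large $n$. There are at most $5n^\delta$ free legs, and each meets the interior of a cell of $Y_s$ in at most one interval. By (S4), the mean number of subarcs is therefore $\lesssim m^2n^{3\delta}$. By Lemma~\ref{lcrude}, the terms of (\ref{complete}) with $d_i\le n^{1-4\delta}$ contribute $\lesssim m^2n^{1-\delta}$ in the mean.

Put $\varepsilon(r)=\sup_{r'\ge r}g(r')/r'$, which is bounded on $[1,\infty)$. Each remaining term is at most $d_i\,\varepsilon(n^{1-5\delta})$. For large $n$ we conclude that
\[
g(n)/n\le C_\delta(\log n)^{-3/2}+(1-c_0/2)\,\varepsilon(n^{1-5\delta}).
\]
The right side is nonincreasing in $n$, so it also bounds $\varepsilon(n)$. Hence $\psi(n)=(\log n)^{3/2}\varepsilon(n)$ satisfies
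\[
\psi(n)\le C_\delta+(1-c_0/2)(1-5\delta)^{-3/2}\,\psi(n^{1-5\delta}).
\]
Choose $\delta$ so small that the coefficient of $\psi(n^{1-5\delta})$ is less than $1$. Since $\psi$ is locally bounded, it is then bounded. \qed

\section{Proof of Lemma \ref{lkey}: lower bound}\label{alow}

A nearly straight path must spend most of its length on nearly horizontal segments. We show that each of the $O(\log n)$ length scales can supply only a small part of this length. Let $N=\log n$ and
\[
m=KN,\qquad\theta=\eta N^{1/4}/m,\qquad\varepsilon=\theta^2/12\asymp N^{-3/2}.
\]
The absolute constants $K$ (large) and $\eta$ (small) are chosen below, and no implicit constant in the estimates that determine them depends on either.

\step{A moment bound.}
If $z\in Y_1$ is not a vertex, let $\Sigma(z)$ be the maximal segment through $z$, and let $e(z)$ be its unit direction, pointing to the right. Put $l_0=0$ and $l_j=2^{j-1}$ for $j\ge1$. Let $\mathcal Y_j$ be the set of those $z$ for which $e(z)$ is within angle $\theta$ of $e_1$ and
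\[
I(z):=[z,z+l_je(z)]\subset\Sigma(z).
\]
Call a line \emph{steep} if its unit direction $e$ satisfies $|\langle e,e_1\rangle|<1/3$. Call $(z_1,\dots,z_q)\in\mathcal Y_j^q$ \emph{admissible} if the $\Sigma(z_i)$ are distinct and no steep line meets two of the $I(z_i)$. For a bounded Borel set $V$, let $A_{j,q}(V)$ be the $\nu_1^{\otimes q}$-measure of the admissible tuples in $V^q$. We claim that, with an absolute constant $C_0$,
\begin{equation}\label{mecke}
\E A_{j,q}(V)\le\bigl(C_0\,\theta\,2^{-j}\nu_2(V)\bigr)^q .
\end{equation}

Work in a convex window containing $V\oplus B(o,2^j)$. The measure $\Lambda(dH)\,\nu_1|_H(dz)$ equals $dz\,d\alpha/\pi$, where $\alpha$ is the direction of $H$. So by (S1), new length is created at $z$ in direction $\alpha$ at rate $dz\,d\alpha/\pi$, whatever the current tessellation is. Distinct maximal segments are born at distinct times. Order these as $s_1<\dots<s_q$, and apply the compensation formula and the Markov property successively at these times; cf.\ the Mecke-type formula in \cite{NNTW}. This gives
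\[
\E A_{j,q}(V)\le q!\int_{0<s_1<\dots<s_q<1}\int P(s,z,\alpha)\prod_{i=1}^q\frac{dz_i\,d\alpha_i}\pi\ ds .
\]
The inner integral is over those $z_i\in V$ and $|\alpha_i|\le\theta$ for which no steep line meets two of the segments $I_i=[z_i,z_i+l_je_{\alpha_i}]$. The integrand refers to the process in which, at each time $s_i$, the cell containing $z_i$ is forced to split through $z_i$ in direction $\alpha_i$. It is the probability that, for every $i$, the segment $I_i$ lies in a single cell just before $s_i$.

Put $s_0=0$. During $(s_{i-1},s_i)$, as long as $I_i,\dots,I_q$ are uncut, one of them is cut at rate at least
\[
\sum_{k\ge i}\Lambda(\text{steep lines meeting }I_k)\ge c'(q-i+1)\,l_j ,
\]
with an absolute $c'>0$. The rates add because these sets of lines are disjoint. Hence $P(s,z,\alpha)\le\exp(-c'l_j\sum_is_i)$. Since $\int_0^1e^{-c'l_js}ds\lesssim2^{-j}$, this proves (\ref{mecke}).

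\step{Cone times.}
Let $u,u'$ be the first and last points of $Y_1$ on $[o,ne_1]$. Let $F$ be the event that they exist, that $|u|+|ne_1-u'|\le\sqrt n$, and that $\bar c(o,ne_1)\le n+\varepsilon n/2$. By (S3), the first two conditions hold with probability tending to one. So it suffices to prove that $\Pb(F)\le1/2$ for large $n$, since then $g(n)\ge\varepsilon n/6$.

On $F$ we have $c(u,u')-|u-u'|\le\varepsilon n$ for large $n$. Let $\Gamma:\R\to\R^2$ be the unit speed curve with $\Gamma(0)=o$ that follows the horizontal axis up to $u$, then a shortest path to $u'$, and then the axis again. Put $f(t)=\Gamma(t)-te_1$. Then $f=0$ on $(-\infty,0]$, and
\begin{equation}\label{energy}
\int|f'|^2=2\int\bigl(1-\langle\Gamma',e_1\rangle\bigr)\le2\varepsilon n .
\end{equation}
Call $t$ a \emph{cone time} if $\langle\Gamma(t')-\Gamma(t),e_1\rangle\ge(t'-t)\cos\theta$ for all $t'>t$. By the one-sided maximal inequality of F.~Riesz, the other times have Lebesgue measure at most $\varepsilon n/(1-\cos\theta)\le n/4$. Let $W$ be the set of cone times in $[0,n]$ at which $\Gamma$ is on the shortest path and not at a vertex. Its measure satisfies
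\begin{equation}\label{W}
|W|\ge n/2 .
\end{equation}

A shortest path meets each maximal segment in a connected set. For $t\in W$, let $r(t)$ be the length that the shortest path still travels on $\Sigma(\Gamma(t))$. Put
\[
W_0=\{t\in W:r(t)<2\},\qquad W_j=\{t\in W:2^j\le r(t)<2^{j+1}\},\quad j\ge1 .
\]
Then $\Gamma(W_j)\subset\mathcal Y_j$, and each maximal segment contributes at most $2^{j+1}$ to $|W_j|$.

Let $t<t'$ in $W_j$ belong to distinct maximal segments, so that $t'-t\ge2l_j$. Take $y\in I(\Gamma(t))$ and $y'=\Gamma(t'')\in I(\Gamma(t'))$. Then
\[
\langle y'-y,e_1\rangle\ge(t''-t)\cos\theta-l_j\ge(t''-t)/3\ge|y'-y|/3 .
\]
So all tuples from $\Gamma(W_j)$ on distinct maximal segments are admissible. Choosing their entries one at a time, we find that
\begin{equation}\label{rich}
\Gamma([0,n])\subset V\ \text{ and }\ |W_j|\ge3q2^j\qquad\Longrightarrow\qquad A_{j,q}(V)\ge(q2^j)^q .
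\end{equation}

\step{Tubes.}
Let $j_*$ be the largest $j$ with $\ell_j:=m2^j\le n$. Fix $0\le j\le j_*$, and put
\[
\ell=\ell_j,\qquad h=h_j=\theta\ell_j/\sqrt N,\qquad p=p_j=\lceil n/\ell_j\rceil .
\]
Consider points $v_{-1}=v_0=o$ and $v_1,\dots,v_p\in h\Z^2$, together with integers $b_0,\dots,b_{p-1}\ge3$, such that for $0\le i<p$
\[
|v_{i+1}-2v_i+v_{i-1}|\le b_ih\le6\ell
\]
and the segment $[i\ell e_1+v_i,\ (i+1)\ell e_1+v_{i+1}]$ has length at most $3\ell$. These data define a \emph{tube} $V$ of \emph{weight} $q=\sum_ib_i\ge3p$, namely the union of the closed $b_ih$-neighbourhoods of these segments. Its area is at most $25qh\ell$. There are at most $2^q$ sequences $(b_i)$ with sum $q$, and for each of them at most $\prod_i(2b_i+1)^2\le9^q$ sequences $(v_i)$. So there are at most $18^q$ tubes of weight $q$.

Call a tube \emph{rich} if $A_{j,q}(V)\ge(q2^j)^q$. By (\ref{mecke}) and Markov's inequality, this has probability at most
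\[
(25C_0\,\theta h\ell\,4^{-j})^q=(25C_0\eta^2)^q\le72^{-q},
\]
once $\eta$ is fixed small enough. The $p_j$ are distinct positive integers. Hence the probability that some tube at some scale $j\le j_*$ is rich is at most $\sum_{p\ge1}\sum_{q\ge3p}4^{-q}<1/40$.

We now place $\Gamma$ in a tube. With the notation of Lemma~\ref{lbeta}, let $a_{j,i}=\beta(J_{j,i})/h_j$ and $b_i=\lceil2a_{j,i}+3\rceil$. Let $v_i$ be a point of $h\Z^2$ nearest to $f(i\ell)$. The second difference of $f$ at $i\ell$ has modulus at most $2a_{j,i}h$, and $\Gamma([i\ell,(i+1)\ell])$ lies within $2a_{j,i}h$ of its chord. Also $\beta(J_{j,i})\le\ell$, because $\Gamma$ has unit speed. These data therefore define a tube that contains $\Gamma([0,n])$. Call its weight $q_j$.

We have $\sum_{j\le j_*}p_j\ell_j\lesssim nN$. By Lemma~\ref{lbeta} and (\ref{energy}),
\[
\sum_{j\le j_*}\sum_{0\le i<p_j}\ell_j\,a_{j,i}^2=\frac N{\theta^2}\sum_{j\le j_*}\sum_{0\le i<p_j}\frac{\beta(J_{j,i})^2}{\ell_j}\lesssim nN .
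\]
Since $b_i\le5+a_{j,i}^2$, it follows that $\sum_{j\le j_*}2^jq_j\lesssim nN/m=n/K$. If no tube is rich, then (\ref{rich}) gives
\begin{equation}\label{small}
\sum_{j\le j_*}|W_j|\le3\sum_{j\le j_*}2^jq_j\le n/8 ,
\end{equation}
once $K$ is fixed large enough.

\step{The largest scales.}
By (\ref{energy}), $|f|\le\theta n$ on $[0,n]$. So $\Gamma([0,n])$ lies in the deterministic rectangle $V=[-n,n]\times[-\theta n,\theta n]$, and $|W_j|\le A_{j,1}(V)$. By (\ref{mecke}),
\[
\E\sum_{j>j_*}A_{j,1}(V)\lesssim\theta^2n^22^{-j_*}\lesssim\theta^2mn=O(nN^{-1/2}).
\]
With probability tending to one, this sum is at most $n/8$. Together with (\ref{small}) this would give $|W|\le n/4$, contradicting (\ref{W}). Hence $\Pb(F)\le1/40+o(1)$, which completes the proof of Lemma~\ref{lkey}. \qed

\end{document}
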